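\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\St}{{\rm Stab}^{\rm o}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\McL}{{\rm McL}}
\newcommand{\Co}{{C\!o}}
\newcommand{\wH}{\widetilde H}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\ku}{\mathcal U}
\newcommand{\kx}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Derived categories of K3 surfaces and $H^3$ of the Conway group]{Group actions on derived categories of K3 surfaces and the third cohomology of the Conway group}
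\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts showed that the groups of symplectic autoequivalences of K3 surfaces that fix a stability condition are the subgroups of the Conway group $\Co_0$ that fix a lattice of rank at least four. Such a group $G$ carries a class in $H^3(G,\CC^*)$, which obstructs an action of $G$ on the derived category. We determine this class for all $G$. It is the restriction of a generator of $H^3(\Co_0,\CC^*)\simeq\ZZ/24$, and every generator occurs. As an application we characterize the groups that do act.
\end{abstract}
\maketitle

Mukai \cite{Mu} described the finite groups of symplectic automorphisms of complex K3 surfaces in terms of the Mathieu group $M_{23}$. Building on work of Gaberdiel, Hohenegger and Volpato \cite{GHV}, Huybrechts \cite{H} proved a derived analogue, in which $M_{23}$ is replaced by the isometry group $\Co_0$ of the Leech lattice $N$.

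His theorem concerns isomorphism classes of functors. A group $G$ of such classes need not act on the category, because the isomorphisms $g\circ h\simeq gh$ cannot always be chosen associatively. The failure is measured by a class $\alpha_G\in H^3(G,\CC^*)$, and the pair $(G,\alpha_G)$ describes the symmetries of the category as a $2$-group. We prove that the Conway group controls the whole pair.

\begin{thm}\label{thm:main}
For a group $G$ and a class $\alpha\in H^3(G,\CC^*)$ the following are equivalent:\\
i) There are a complex projective K3 surface $X$, a stability condition $\sigma\in\St(X)$ and an embedding $G\subset\Aut_s(\Db(X),\sigma)$ with $\alpha_G=\alpha$.\\
ii) There is an embedding $G\subset\Co_0$ with $\rk N^G\geq4$ for which $\alpha$ is the restriction of a generator of $H^3(\Co_0,\CC^*)\simeq\ZZ/24$.
\end{thm}

Forgetting $\alpha$ gives back \cite[Thm.\ 0.1]{H}, which we use. As there, $\St(X)$ is the distinguished component of the stability manifold \cite{Br}, and $\Aut_s(\Db(X),\sigma)$ consists of the autoequivalences that fix $\sigma$ and act trivially on $H^{2,0}(X)$. To define $\alpha_G$, choose Fourier--Mukai kernels $K_g$ and isomorphisms $K_g\circ K_h\simeq K_{gh}$. The two resulting isomorphisms $K_f\circ K_g\circ K_h\simeq K_{fgh}$ differ by a scalar, and these scalars form a $3$-cocycle. Its class vanishes exactly when $G$ comes from an action on $\Db(X)$, see \cite[Sec.\ 2]{BO}.

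The group in ii) was computed by Johnson-Freyd and Treumann \cite{JT1}. They showed that $H^3(\Co_0,\CC^*)\simeq H^4(\Co_0,\ZZ)$ has order $24$ and is generated by the fractional Pontryagin class
$$\lambda:=\tfrac{p_1}{2}(N\otimes\RR).$$
We take $N$ negative definite, and for a $G$-lattice $\Lambda$ we put $\Lambda_G:=(\Lambda^G)^\perp$. Every $G\subset\Aut_s(\Db(X),\sigma)$ has an embedding into $\Co_0$ with $N_G\simeq\wH(X,\ZZ)_G$ as $G$-lattices \cite[Sec.\ 2.2]{H}. We call it a \emph{Conway embedding}. What we prove is that for every Conway embedding
\begin{equation}\label{eq:main}
\alpha_G=u\cdot\lambda|_G\quad\text{ for some }u\in(\ZZ/24)^*.
\end{equation}
The unit cannot be removed, since all its values occur.

\begin{cor}\label{cor:act}
A group has a faithful symplectic action on the derived category of some complex projective K3 surface $X$, fixing a point of $\St(X)$, if and only if it is isomorphic to a subgroup $G\subset\Co_0$ with $\rk N^G\geq4$ and $\lambda|_G=0$.
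\end{cor}

In physics, $\alpha_G$ is the anomaly of a symmetry group of a K3 sigma model \cite{GPRV}. For cyclic groups its order is predicted by level matching, and the unit $u$ shows up in the complex conjugate multipliers of \cite{CHVZ}. Comparisons of K3 models with Conway moonshine have been proposed in \cite{DM,AGHV}, and (\ref{eq:main}) is in their spirit. It cannot be reduced to cyclic groups: there is a quaternion group that does not act, although all its proper subgroups do (Example \ref{ex:Q8}).

\bigskip
\noindent{\bf Outline.} The groups $G$ are numerous and their cohomology can be large. The stabilizers in $\Co_0$ of small lattices of rank \emph{two}, by contrast, have very little cohomology. They do not occur over $\CC$, but they do occur on supersingular K3 surfaces. That such surfaces carry more sporadic symmetry is known for automorphisms from \cite{DK,Ko}.

In Section \ref{sec:red} we specialize $(X,\sigma,G)$ to a supersingular surface. In Section \ref{sec:ext} we deduce that $\alpha_G$ extends to the stabilizer of any rank two sublattice of $N^G$. Section \ref{sec:Syl} places the Sylow subgroups of $G$, with one small exception, in five such stabilizers. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and applied in Section \ref{sec:act}. Some of the cohomology groups quoted from \cite{JT1,JT2,KM} were obtained there by machine. No further computer calculation is used.

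\section{Reduction to a supersingular K3 surface}\label{sec:red}

\subsection{}\label{sec:triv}
Let $Y$ be a projective K3 surface over an algebraically closed field $k$ of characteristic zero or $\ell>23$. Let $\Lambda(Y)=\ZZ\oplus\NS(Y)\oplus\ZZ$ be its algebraic Mukai lattice and $v_0=(0,0,1)$. A \emph{root} is a class of square $-2$. For a finite group $G\subset\Aut(\Db(Y))$, the class
$$\alpha_G\in H^3(G,k^*)={\rm Hom}(H_3(G,\ZZ),k^*)$$
is defined as above. As a homomorphism it takes values in the $|G|$-th roots of unity. We write cohomology additively.

Suppose $Q\subset G$ fixes the isomorphism class of a simple object $E$. Isomorphisms $gE\simeq E$ then define a $2$-cochain $t_E$ whose coboundary is the cocycle defining $\alpha_Q$, so $\alpha_Q=0$. If $E'$ is a second such object, each $\Ext^i(E,E')$ is a projective representation of $Q$ with class $\pm(t_{E'}-t_E)$. Taking determinants gives
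\begin{equation}\label{eq:chi}
\chi(E,E')\cdot(t_{E'}-t_E)=0\quad\text{in }H^2(Q,k^*).
\end{equation}

\subsection{}
Let $\kp^+(Y)\subset\Lambda(Y)\otimes\CC$ be the set of vectors whose real and imaginary parts span a positive plane with the standard orientation. Let $\kp_0^+(Y)$ be the subset of those orthogonal to no root. Let $\ku(Y)\subset\St(Y)$ be the chamber in which all $k(y)$ are stable of the same phase. We need the following results of Bridgeland \cite[Sec.\ 8--13]{Br}. For the last sentence of (B2) see \cite{H1}.

\smallskip
(B1) The central charge defines a covering $\pi\colon\St(Y)\to\kp_0^+(Y)$.

(B2) A point of $\ku(Y)$ is determined by its central charge $Z$ and the phase of the $k(y)$. Its stable objects of class $v_0$ are the even shifts of the $k(y)$. Up to ${\rm GL}_2^+(\RR)$, the charges that occur are the $Z=\exp(B+i\omega)$ with $\omega$ ample and $Z(\delta)\notin\RR_{\leq0}$ for all roots $\delta$ of positive rank. For such $Z$, the shift $E[1]$ of a $\mu_\omega$-stable bundle of slope $(B.\omega)$ is stable, with the phase of the $k(y)$.

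(B3) The boundary of $\ku(Y)$ is a locally finite union of walls. Attached to a general point of a wall is a spherical object $A$ with $Z(A)\in\RR Z(v_0)$ and $|Z(A)|\leq|Z(v_0)|$. It is either a $\mu_\omega$-semistable bundle or a line bundle on a smooth rational curve. Beyond the wall lies $T_A^{\pm2}\ku(Y)$ in the first case and $T_A^{\pm1}\ku(Y)$ in the second. The class of $A$ and the sign can be read off from the central charges. We call these functors \emph{wall twists}. They fix $v_0$, and a general path starting in $\ku(Y)$ runs through finitely many translates of $\ku(Y)$ by their products. One wall has $A=\ko$, and its general point lies in $T_\ko\ku(Y)$.

\smallskip
These results are stated over $\CC$, but the proofs are algebraic. They use Riemann--Roch, Serre duality, the Hodge index theorem, and the existence of a $\mu$-semistable sheaf for every root of positive rank. In characteristic $\ell$ we need them only for supersingular $Y$. There the required sheaf is obtained by lifting $Y$, the polarization and the first Chern class to characteristic zero \cite[App.\ A]{LO} and specializing a semistable sheaf.

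\subsection{}
A K3 surface $Y$ in characteristic $\ell$ is \emph{superspecial} if $\NS(Y)$ has rank $22$ and discriminant $-\ell^2$. Then $\Lambda(Y)$ has signature $(2,22)$ and contains two orthogonal hyperbolic planes. Its discriminant form is the anisotropic plane over $\FF_\ell$. We need the following counterpart of \cite[Prop.\ 1.4]{H}.

\begin{prop}\label{prop:lift}
Let $Y$ be superspecial and let $\tau\in\St(Y)$ have central charge $Z$. Then $\Aut(\Db(Y),\tau)$ acts faithfully on $\Lambda(Y)$. Every isometry $\varphi$ that fixes $Z$ and is trivial on the discriminant group comes from an element of $\Aut(\Db(Y),\tau)$, and this element preserves the Serre traces $\Ext^2(E,E)\to k$.
\end{prop}

\begin{proof}
An element acting trivially on $\Lambda(Y)$ is a deck transformation with a fixed point. So it fixes $\ku(Y)$ pointwise and sends points to points. It is therefore an automorphism of $Y$ acting trivially on $\NS(Y)$, hence the identity \cite[Cor.\ 2.5]{Og}.

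Let $\mathcal A$ be the group generated by line bundle twists, $[2]$, $T_\ko$ and the wall twists. It preserves $\St(Y)$. It also preserves the Serre traces, because its generators act trivially on $HH_{-2}(Y)=H^2(Y,\ko)$. Line bundle twists and their conjugates under $T_\ko$ act on $\Lambda(Y)$ as Eichler transvections. By \cite[Prop.\ 3.4]{GHS}, these generate the group of isometries of determinant one that preserve $\kp^+(Y)$ and are trivial on the discriminant group. As $T_\ko$ acts as a reflection, $\varphi$ is induced by some $\Phi\in\mathcal A$.

Now $\tau$ and $\Phi\tau$ lie in one fibre of $\pi$. By (B2) and (B3), as in the proof of \cite[Thm.\ 13.3]{Br}, two points of a fibre differ by an element of $\mathcal A$ that is trivial on $\Lambda(Y)$. Correct $\Phi$ by this element.
\end{proof}

\subsection{}
Let $\kx\to T$ be a smooth projective family of K3 surfaces over a regular integral scheme of finite type over $\CC$ or $\ZZ$. Let $t_0$ be a complex point with fibre $X$, and assume that $\rho(X)\geq2$ and that all line bundles on $X$ extend to $\kx$. We freely replace $T$ by \'etale neighbourhoods of $t_0$. In particular, we may assume that $\Lambda(X)\subset\Lambda(\kx_t)$ is primitive for all geometric points $t$. Only complex and superspecial fibres will be considered.

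A property holds for \emph{remote} $t$ if, for some neighbourhood of $t_0$ and some $m$, it holds whenever $\Lambda(X)^\perp\subset\Lambda(\kx_t)$ has no non-zero vector of square $>-m$.

Let $C\subset\kp_0^+(X)$ be compact and $c>0$. Write a root of $\Lambda(\kx_t)$ as $\delta=\delta'+\delta''$ with $\delta'\in\Lambda(X)^*$ and $\delta''\perp\Lambda(X)$. If $|Z(\delta)|\leq c$ for some $Z\in C$, then $(\delta')^2$ is bounded above, and so $(\delta'')^2$ is bounded below. A fixed multiple of $\delta''$ is integral. Hence
\begin{equation}\label{eq:roots}
\text{for remote $t$, all such roots $\delta$ lie in $\Lambda(X)$.}
\end{equation}
Thus $C\subset\kp_0^+(\kx_t)$, and near $C$ the conditions in (B2) and (B3) involve the same roots for $X$ and for $\kx_t$. So $\sigma\in\ku(X)$ determines, for remote $t$, a point $\sigma_t\in\ku(\kx_t)$ with the same charge and phase.

Consider an equivalence $\Phi\colon\Db(X')\to\Db(X)$ and a path $\gamma$ in $\St(X)$ from $\sigma\in\ku(X)$ to $\Phi\sigma'$, where $\sigma'\in\ku(X')$. Call $(\Phi,\gamma)$ \emph{good} if $\Phi$ extends to a relative equivalence from a deformation $\kx'$ of $X'$ to $\kx$ with the following property: for remote $t$, the lift of $\pi\circ\gamma$ to $\St(\kx_t)$ that starts at $\sigma_t$ ends at $\Phi_t\sigma'_t$.

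\begin{lem}\label{lem:good}
Every pair $(\Phi,\gamma)$ is good.
\end{lem}

\begin{proof}
Goodness is preserved by composition and, due to (\ref{eq:roots}), by homotopies of $\gamma$. Three kinds of pairs are good.

a) $\Phi$ is composed of an isomorphism, a line bundle twist and a shift, and $\gamma$ stays in $\ku(X)$. This follows from (\ref{eq:roots}).

b) $\Phi$ is a wall twist and $\gamma$ crosses its wall once, at a general point. By (\ref{eq:roots}), the lifted path crosses the wall of $\ku(\kx_t)$ defined by the same root. We have to see that the object attached to it is the deformation $A_t$ of $A$. For a line bundle on a rational curve this is clear. A bundle $A$ is $\mu_\omega$-stable, since $\omega$ is general and the pair $(\rk A,{\rm c}_1(A))$ is primitive. By openness, $A_t$ is $\mu$-stable for all classes close to $\omega$. A $\mu$-semistable bundle $A'$ with the same Mukai vector has $\chi(A_t,A')=2$, and so $A'\simeq A_t$. The same argument applies to $\Phi=T_\ko$ and a path ending on the wall of $\ko$.

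c) $X'$ is a fine moduli space of $\mu_H$-stable bundles on $X$ and $\Phi$ is given by the universal family. The path is constant, with charge $\exp(B+i\omega)$, where $\omega$ is a large multiple of $H$ and $(B.\omega)$ is the slope of the bundles. Take for $\kx'$ the relative moduli space and apply the last sentence of (B2) on each fibre.

The reduction to these cases follows Mukai and Orlov, cf.\ \cite{H1}. Let $\Phi v_0=(r,c,s)$. Using line bundles and $T_\ko$, arrange that $r\neq0$. As $\rho(X)\geq2$, a further twist makes $c=ec_0$, where $e$ divides $r$ and $c_0$ is primitive of large square. Then $|s|\geq2$, and $s$ is prime to $e$. After applying $T_\ko$ and a shift we have a vector of rank $r\geq2$ with $(r,c)$ primitive. For general $H$, its moduli space is a fine moduli space of $\mu_H$-stable sheaves $E$. They are locally free, since $-2\leq v(E^{**})^2=-2r\cdot{\rm length}(E^{**}/E)$.

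Hence there is a good pair $(\Phi_1,\gamma_1)$ with $\Phi_1v_0=\Phi v_0$. Splitting it off, we may assume $\Phi v_0=v_0$. Perturb $\gamma$ to a general path. By (B3), a) and b), it ends in $\Psi\ku(X)$ for a product $\Psi$ of wall twists, and $(\Psi,\gamma)$ is good. By (B2), $\Psi^{-1}\Phi$ sends points to shifts of points, so it is of type a).
\end{proof}

\begin{prop}\label{prop:red}
Let $G\subset\Aut_s(\Db(X),\sigma)$ be non-trivial and let $D$ be a positive integer.\\
i) There is a complex K3 surface $X_1$ with $\rho(X_1)=20$ and an embedding $G\subset\Aut_s(\Db(X_1),\sigma_1)$ with the same $G$-lattice $\wH$ and the same class $\alpha_G$.\\
ii) There is a superspecial K3 surface $Y$ in some characteristic $\ell>23$ with $\ell\equiv-1\ (4D)$, and an embedding $G\subset\Aut(\Db(Y),\tau)$, with $\Lambda(Y)_G\simeq\wH(X,\ZZ)_G$ and the same class $\alpha_G$.
\end{prop}

In ii), roots of unity of order prime to $\ell$ are identified through a place of $\bar\QQ$.

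\begin{proof}
Note that $\rho(X)\geq\rk N_G\geq8$.

i) Let $\kx\to T$ be a versal deformation of $X$ with all its line bundles. Choose a path $\gamma_0$ from $\ku(X)$ to $\sigma$. For $g\in G$, apply Lemma \ref{lem:good} to $g$ and the path $\gamma_0$ followed by the reverse of $g\gamma_0$. Since $g$ is trivial on the transcendental lattice, $\kx'$ and $\kx$ have the same periods, and so $\kx'\simeq\kx$ by the local Torelli theorem. Goodness says that, for remote $t$, the functor $g_t$ fixes the end point of the lift of $\pi\circ\gamma_0$.

As $\Ext^1(K_g,K_g)=HH^1(X)=0$, the isomorphisms $K_g\circ K_h\simeq K_{gh}$ extend over $T$. They define a homomorphism from $H_3(G,\ZZ)$ to the roots of unity in $\ko(T)$. Therefore $\alpha_G$ is the same on all fibres. Given $m$, all points in a small classical neighbourhood of $t_0$ satisfy the condition defining remoteness. Such a neighbourhood contains fibres of Picard number $20$.

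ii) The surface $X_1$ is defined over a number field. Spread it out, together with all the other data, over a finitely generated subring of $\CC$. Now $t_0$ is the generic point, so again $\kx'\simeq\kx$. Let $d$ be the determinant of the transcendental lattice of $X_1$. For large primes $\ell\equiv-1\ (4dD)$ the reduction $Y$ is superspecial \cite{Sh}. The complement of $\Lambda(X_1)$ in $\Lambda(Y)$ has rank two and its discriminant group contains $(\ZZ/\ell)^2$, so its form is divisible by $\ell$. Thus these fibres are remote for large $\ell$, and we conclude as in i). By specialization in \'etale cohomology, $G$ acts trivially on the complement.
\end{proof}

\section{Extending the class to stabilizers of planes}\label{sec:ext}

\subsection{}
We first enlarge the coinvariant lattice inside $\Lambda(Y)$.

\begin{lem}\label{lem:lattice}
Let $S\subset S'\subset N$ be primitive sublattices with $\rk S\leq20$ and $\rk S'=22$. Let $Y$ be superspecial in characteristic $\ell\equiv-1\ (4|\det S\det S'|)$. Then every primitive embedding $S\subset\Lambda(Y)$ extends to a primitive embedding of $S'$.
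\end{lem}

\begin{proof}
Put $\Lambda=\Lambda(Y)$ and let $K$ be the complement of $S$ in $\Lambda$. It has signature $(2,22-\rk S)$.

We begin with local extensions $j_q$. For a prime $q\neq\ell$, the even unimodular lattices $N\otimes\ZZ_q$ and $\Lambda\otimes\ZZ_q$ have the same rank and determinant, so they are isometric. By Witt's theorem for primitive sublattices \cite[\S4]{Kn}, the isometry can be chosen to be the identity on $S$. For $q=\ell$, write $\Lambda\otimes\ZZ_\ell=J_0\oplus J_1(\ell)$ with $J_0,J_1$ unimodular and $J_1$ an anisotropic plane. Then $-\det J_0$ is a non-square, and so is $-\det S'$ by the choice of $\ell$. Hence $S'\otimes\ZZ_\ell\simeq J_0$, and Witt's theorem applies to the unimodular lattice $S\otimes\ZZ_\ell$.

By Hasse--Minkowski there is a rational extension $j\colon S'\otimes\QQ\to\Lambda\otimes\QQ$. We can take $j_q=j$ for almost all $q$. Then $(j_q)=h\circ j$ for some $h\in\SO(K\otimes\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles.

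We are free to change $h$ by adelic rotations of the plane $j(S')^\perp$, and to change $j$ by $\SO(K\otimes\QQ)$. The plane is positive definite, so the spinor norms of its rotations are the norms of finite ideles of an imaginary quadratic field. As $K$ is indefinite, the spinor norms of $\SO(K\otimes\QQ)$ exhaust $\QQ^*$ \cite[101:8]{OM}. These two groups generate $\mathbb A_f^*$, because the quadratic character of the field is non-trivial at the real place. So we may assume that $h$ has trivial spinor norm. Strong approximation \cite[104:4]{OM} gives $h_0\in\SO(K\otimes\QQ)$ such that $h_0h^{-1}$ preserves $\Lambda\otimes\hat\ZZ$. Then $h_0\circ j$ is integral and primitive.
\end{proof}

\subsection{}
The next statement is the reason for passing to positive characteristic.

\begin{prop}\label{prop:ext}
Fix a Conway embedding of a non-trivial group $G\subset\Aut_s(\Db(X),\sigma)$. Let $L\subset N^G$ be primitive of rank two and let $F\subset\Co_0$ be its pointwise stabilizer. Then there is a superspecial K3 surface $Y$ and an embedding $F\subset\Aut(\Db(Y),\tau)$ such that
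$$\alpha_F|_G=\alpha_G.$$
Moreover, $F$ preserves the Serre traces, it acts on $\Lambda(Y)$ through a primitive sublattice isomorphic to $L^\perp$, and $\Lambda(Y)\otimes\ZZ_2\simeq N\otimes\ZZ_2$ as $F$-lattices.
\end{prop}

\begin{proof}
Put $S=N_G$ and $S'=L^\perp$. Proposition \ref{prop:red} gives $G\subset\Aut(\Db(Y),\tau_0)$, and Lemma \ref{lem:lattice} extends $S\subset\Lambda(Y)$ to $S'$. The group $F$ is trivial on the discriminant group of $S'$. So its action extends to $\Lambda(Y)$, by the identity on the complement of $S'$, and the extension is trivial on the discriminant group of $\Lambda(Y)$. The complement is a positive plane. It is spanned by some $Z\in\kp^+(Y)$, and $Z\in\kp_0^+(Y)$ because $S'$ has no roots.

The $G$-invariant part of $\kp_0^+(Y)$ is connected, being the complement of a locally finite union of complex hyperplanes in a connected domain. Join $\pi(\tau_0)$ to $Z$ within it and lift the path, starting at $\tau_0$. By uniqueness of lifts, $G$ fixes the end point $\tau$. Proposition \ref{prop:lift} lifts $F$ to $\Aut(\Db(Y),\tau)$, and by faithfulness this lift restricts to the given one on $G$. The last assertion is Witt's theorem for $S'\otimes\ZZ_2$.
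\end{proof}

\section{Subgroups of $\Co_0$ of prime power order}\label{sec:Syl}

\subsection{}\label{sec:facts}
We use the standard coordinates of \cite[Ch.\ 10]{CS}. The \emph{norm} of $\sum x_ie_i\in N$ is $\frac18\sum x_i^2$, and vectors of norm four are \emph{minimal}. Elements of the monomial group $2^{12}\!:\!M_{24}$ are written $\varepsilon_c\pi$, where $\varepsilon_c$ changes the signs on a word $c$ of the Golay code. The following pointwise stabilizers are listed in \cite[Ch.\ 10]{CS}.
$$\begin{array}{l|l}
\text{two orthogonal minimal vectors}&2^{10}\!:\!M_{22}\\
\text{two minimal vectors with product }\pm1&\McL\\
\text{orthogonal vectors of norms $4$ and $6$}&U_4(3)\!:\!2\\
\text{the lattice fixed by }M_{23}\subset M_{24}&M_{23}\\
\text{the lattice fixed by }M_{12}\subset M_{24}&M_{12}
\end{array}$$
From the table in \cite[Sec.\ 1]{JT2} we take
\begin{equation}\label{eq:H4}
\begin{gathered}
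H^4(M_{22},\ZZ)=H^4(M_{23},\ZZ)=H^4(\McL,\ZZ)=0,\\
H^4(M_{12},\ZZ)\simeq\ZZ/2\oplus\ZZ/24.
\end{gathered}
\end{equation}

If $N\otimes\RR$, restricted to a subgroup, underlies a complex representation with $c_1=0$, then $\lambda=-c_2$ on that subgroup. This gives the following values, cf.\ \cite{JT1}.

Every involution $g$ is conjugate to some $\varepsilon_c$. One has $\lambda|_{\langle g\rangle}\neq0$ if and only if $c$ is a dodecad. This is also equivalent to $(x.gx)$ being odd for some $x\in N$. On an element of order three in $M_{24}$, the class $\lambda$ is zero for the cycle type $1^63^6$ and non-zero for $3^8$.

\subsection{}
Odd primes are easy.

\begin{lem}\label{lem:odd}
Let $p$ be odd and let $P\subset\Co_0$ be a $p$-group with $\rk N^P\geq4$. Then $P$ is conjugate to a subgroup of $\McL$ or of $M_{23}$, or else $p=3$ and $P$ is conjugate to a subgroup of $M_{12}$.
\end{lem}

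\begin{proof}
The quadratic form on $N^P/2N^P$ has a non-trivial zero. So $P$ fixes a class of $N/2N$ represented by a vector of norm four or eight. In the first case $P\subset\Co_2$. The index of $\McL$ in $\Co_2$ is $2^{11}\cdot23$, and $p\neq23$ by the condition on the rank. Hence $P$ is conjugate into $\McL$. In the second case $P$ is monomial, and so conjugate into $M_{24}$. If it fixes no coordinate, then $p=3$, and $M_{12}$ contains a Sylow $3$-subgroup of $M_{24}$.
\end{proof}

\subsection{}
The prime two needs a closer look at the Golay code.

\begin{prop}\label{prop:two}
Let $P\subset\Co_0$ be a $2$-group with $\rk N^P\geq4$. Then one of the following holds:\\
i) $P$ fixes two orthogonal minimal vectors.\\
ii) $P$ fixes two orthogonal vectors of norms four and six.\\
iii) $\rk N^P=4$, and $P$ lies in a semidihedral group of order $16$ with the same invariant lattice, whose elements of order four have eigenvalues $1,-1,i,-i$ with multiplicities $8,8,4,4$.
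\end{prop}

\begin{proof}
Assume that i) fails and let $z\in P$ be a central involution. The monomial group contains a Sylow $2$-subgroup of the centralizer of each sign change. So we may assume that $P$ is monomial and $z$ is a sign change. Then $N^P$ is supported on the code word $\Omega$ on which $z$ is trivial, and $|\Omega|\in\{8,12,16\}$.

Call an orbit $O$ of $P$ on the coordinates \emph{positive} if it supports an invariant vector $s_O=\sum_{i\in O}\pm e_i$. There are $\rk N^P$ positive orbits. At most one has size one and at most one has size two, for otherwise $4(e_i\pm e_j)$, or $4s_O$ and $4s_{O'}$, would give i). An invariant set $I$ defines a character $\chi_I(\varepsilon_c\pi)=(-1)^{|c\cap I|}$ of $P$. It is trivial if $I$ is a positive orbit or a code word.

The positive orbits cover at least $1+2+4+4$ points, so $|\Omega|\neq8$. If $|\Omega|=12$, they have exactly these sizes. Then $\chi_\Omega=1$ makes the twelfth point positive too, a contradiction.

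Thus $\Omega\simeq\FF_2^4$, and $P$ acts on it by affine maps. The hyperplanes of $\Omega$ are octads. The intersections of code words with $\Omega$ are the even subsets whose points add up to zero. We make two observations about a hyperplane $\Pi=O\cup O'$ that consists of two positive orbits of size four.

\smallskip
(A) \emph{The set $f\subset\Pi$ of minus signs of $s_O+s_{O'}$ is odd.} Otherwise $2(s_O\pm s_{O'})$ would give i). In particular, three parallel planes cannot all be positive orbits.

(B) \emph{No positive orbit in $\Pi'=\Omega\setminus\Pi$ is a plane.} Let $y\in\Pi$ be the sum of the points of $f$. For $\varepsilon_c\pi\in P$, the set $c\cap\Pi$ is the symmetric difference of $f$ and $\pi f$. So the points of $c\cap\Pi$, and hence those of $c\cap\Pi'$, add up to $y+\pi y$. Suppose $\Pi'$ contains a positive orbit that is a plane with direction $W$. Then $c$ meets both cosets of $W$ in $\Pi'$ in even sets, so $y+\pi y\in W$. Hence $O$ and $O'$ are cosets of $W$ as well, contradicting (A).

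\smallskip
Note also that an orbit of size four that is not a plane is an affine basis of a hyperplane. Its complement in that hyperplane, consisting of the sums of three of its points, is an isomorphic orbit.

\smallskip
\emph{First case: some point $0\in\Omega$ is a positive orbit.} Then $P$ acts linearly and preserves a full flag of subspaces. Let $\Pi'$ be its hyperplane and $\Pi$ the complement. The second point of the invariant line is not positive. As $\chi_{\Pi'}=1$, there is a further non-positive orbit in $\Pi'$. So $\Pi'$ contains at most one positive orbit $O''$ besides $0$, while $\Pi$ contains at most two. Both bounds must be attained. If $|O''|=4$, then $O''$ is the complement in $\Pi'$ of the plane $W$ of the flag.

If the positive orbits in $\Pi$ have sizes $4,4$, then $|O''|=2$ by (B). Otherwise they have sizes $2,4$, and $|O''|=4$. In that case the orbit of size four in $\Pi$ is a plane. Its direction is an invariant subspace of $\Pi'$, which cannot meet $O''$ and so equals $W$.

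Either way, there is a hyperplane $O_1\cup O_2$ made of two positive orbits of size four, and outside it lie the point $0$ and a positive orbit $A$ of size two. By (A), the vectors $4s_A$ and $2(s_{O_1}+s_{O_2})+4e_0$ lie in $N$. They give ii).

\smallskip
\emph{Second case: no point is a positive orbit.} The sizes are $2,4,4,4$ or $4,4,4,4$. An orbit of size four lies in an invariant hyperplane, namely its span or its union with an invariant parallel plane. So $\Omega=\Pi\cup\Pi'$, where $\Pi=O\cup O'$ is as in (A) and $\Pi'$ contains a third positive orbit of size four. By (B) this orbit is not a plane. Hence its complement in $\Pi'$ is an orbit, which must be the fourth positive one. Applying (B) to $\Pi'$ shows that $O$ is an affine basis of $\Pi$.

Define $y'\in\Pi'$ in the same way as $y$. The computation in (B) gives $y+\pi y=y'+\pi y'$, so $P$ commutes with the translation by $y+y'$. The affine maps that commute with this translation and preserve $O$ form a group $S_4$, acting naturally on each of the four orbits. After conjugating by a sign change, the minus signs of the four vectors $s_O$ are at $y$ and $y'$ only. For every $\pi\in S_4$ we have $y+y'+\pi y+\pi y'=0$, so $\pi$ lifts to a monomial element fixing $N^P$. These lifts form a central extension of $S_4$ by $\langle z\rangle$, which contains $P$. A transposition fixing $y$ lifts to an involution in $M_{24}$.

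Suppose the double transpositions lift to involutions. Then they generate, together with $z$, an elementary abelian group of order eight with invariant lattice $N^P$. As $\rk N^P=4$, one of its involutions has trace different from $8$. Taking it as $z$ gives $|\Omega|\leq12$, which was excluded. So the preimage of the normal four-group is the quaternion group $Q_8$, and the Sylow $2$-subgroups of the extension are semidihedral. An element of order four in $Q_8$ acts on $\RR^\Omega$ as an involution of trace zero and has square $-1$ on the other eight coordinates. This gives iii).
\end{proof}

\subsection{}
It remains to compute the cohomology of the group in case i).

\begin{lem}\label{lem:M22}
For $F=2^{10}\!:\!M_{22}$, the $2$-part of $H^4(F,\ZZ)$ is cyclic of order four, generated by the $2$-part of $\lambda$.
\end{lem}

\begin{proof}
We localize at $2$. Write $F=V\!:\!M_{22}$, where $V$ consists of the code words avoiding two given points. Restriction to the subgroups of order two identifies $H^4(V,\ZZ)$ with the functions $V\to\FF_2$ of degree at most three that vanish at $0$. By Ax's theorem, the support of such a function has size divisible by eight. The non-zero orbits of $M_{22}$ on $V$ have sizes $77$, $330$ and $616$, the last consisting of the dodecads. So $\lambda|_V$ is the only non-zero invariant class.

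Let $K$ be the kernel of restriction to $V$. We must show $K=\{0,2\lambda\}$ and $2\lambda\neq0$. We use two computed groups. First, $H^2(M_{22},V^*)=0$, see \cite{KM}. Second, $H^1(M_{22}\!:\!2,\bigwedge^2V^*)$ has order at most two, see the spectral sequence for $2^{10}\!:\!(M_{22}\!:\!2)$ in \cite[Sec.\ 6.3]{JT2}. By the first fact and (\ref{eq:H4}), the Lyndon--Hochschild--Serre spectral sequence embeds $K$ into $H^1(M_{22},\bigwedge^2V^*)$. In particular $2K=0$.

An element $g\in M_{24}$ of cycle type $4^6$ preserves the three octads of a trio. Up to conjugacy, $F$ is the stabilizer of the vectors $(2^8,0^{16})$ supported on the first two of them. Then $g\in F$. The sign change $\theta$ on the second octad commutes with $g$ and extends $F$ to $2^{10}\!:\!(M_{22}\!:\!2)$. As $g^2$ has trace zero, $\lambda$ has order four on $\langle g\rangle$.

Since $V$ is irreducible and not self-dual, $\bigwedge^2V^*$ has no invariants. So the second fact gives $K^\theta=\{0,2\lambda\}$. If $\kappa\in K$ were not invariant, then $\kappa+\theta\kappa=2\lambda$. On $\langle g\rangle$ this reads $2\kappa=2\lambda\neq0$, which contradicts $2K=0$.
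\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
The previous sections bound $\alpha_G$ from above. For the lower bound we need two non-vanishing statements.

\begin{lem}\label{lem:inv}
Let $g\in\Aut(\Db(Y))$ be an involution preserving the Serre traces. If $(v.gv)$ is odd for some $v\in\Lambda(Y)$, then $\alpha_{\langle g\rangle}\neq0$.
\end{lem}

\begin{proof}
Suppose $\langle g\rangle$ acts, and let $E$ have class $v$. Then $E\oplus gE$ is equivariant, and the invariant part of its $\Ext$-algebra is $\Ext^*(E,E)\oplus\Ext^*(E,gE)$. The Serre pairing is non-degenerate on this part and alternating in degree one. So its Euler characteristic $-(v)^2-(v.gv)$ is even.
\end{proof}

\begin{lem}\label{lem:three}
Let $X$ be complex and let $g\in\Aut_s(\Db(X),\sigma)$ have order three and trace zero on $\wH(X,\ZZ)$. Then $\alpha_{\langle g\rangle}\neq0$.
\end{lem}

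\begin{proof}
By Proposition \ref{prop:red} we may assume $\rho(X)=20$. Then $\Lambda(X)^g$ has signature $(2,4)$ and contains a primitive isotropic vector $v$. The lattice $S=\wH(X,\ZZ)_g\simeq N_g$ is $A_2\otimes E_8(-1)$, see \cite{HM}. Its discriminant group is $E_8/3E_8$. So the dual of $\wH(X,\ZZ)^g$ is $\frac13\wH(X,\ZZ)^g$, and $v/3$ is glued to one of the $2240$ non-zero isotropic classes of $S^*/S$. These classes form one orbit under the Weyl group of $E_8$. The vectors of square $-2$ in $S^*$ correspond to ordered triples of roots of $E_8$ with sum zero, and there are $240\cdot56=6\cdot2240$ of them. Hence the set $R$ of roots of $\Lambda(X)$ in $v/3+S^*$ has six elements. Each $\delta\in R$ satisfies
$$\delta+g\delta+g^2\delta=v\quad\text{and}\quad(\delta.g\delta)=1.$$

Move $\sigma$ to a very general nearby $g$-invariant stability condition. Then every $w\in\Lambda(X)$ with $Z(w)\in\RR Z(v)$ lies in $nv/3+S^*$ for an integer $n$. Consider semistable objects of one fixed phase. For $\delta\in R$ there is a unique one, $E_\delta$, and it is stable \cite{BM}. The stable factors of a strictly semistable object of class $v$ have $n=1$ or $n=2$. So they are spherical, with classes in $R$ or $v-R$, and only finitely many occur. If such an object is $g$-invariant, it is isomorphic to some $\bigoplus_i g^iE_\delta$, because it has some $E_\delta$ as a subobject or a quotient.

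Suppose that $\langle g\rangle$ acts. Then $\bigoplus_ig^iE_\delta$ is equivariant, and its invariant $\Ext$-groups have dimensions $1,2,1$. So, as a point of the algebraic stack of equivariant objects \cite[Sec.\ 3]{BO}, it has a miniversal deformation of dimension at least one. This yields infinitely many $g$-invariant semistable objects of class $v$, hence infinitely many stable ones.

The stable objects of class $v$ form an open subset $M^s$ of the K3 surface $M=M_{\sigma'}(v)$, where $\sigma'$ is generic and close to $\sigma$ \cite{BM}. On $M^s$, the functor $g$ induces a symplectic automorphism of finite order with infinitely many fixed points. This is the identity. Therefore the composition of Mukai's isometry $\vartheta\colon v^\perp/\ZZ v\simeq H^2(M,\ZZ)$ with restriction to $H^2(M^s,\QQ)$ is $g$-invariant, and it kills $S$. So the curves $C\subset M\setminus M^s$ span a space of dimension at least $16$.

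General points of such a curve are S-equivalent for $\sigma$. By the positivity lemma of \cite{BM}, this gives $[C]=\vartheta(w)$ with $Z(w)\in\RR Z(v)$. As $(C)^2\geq-2$ and $S$ has no roots, $\pm w\in R$ modulo $v$. So these curves span a space of dimension at most six, a contradiction.
\end{proof}

\subsection{}
Next we treat the group in case ii) of Proposition \ref{prop:two}.

\begin{lem}\label{lem:U43}
Let $F=U_4(3)\!:\!2$ act on $\Db(Y)$ as in Proposition \ref{prop:ext}. Then $\alpha_F$ and $\lambda|_F$ have the same $2$-part, and it has order two.
\end{lem}

\begin{proof}
We localize all coefficients at $2$. The group $F$ fixes a vector of norm ten. This vector is in a unique way a sum $m+m'$ of minimal vectors. They have product $\pm1$, and the stabilizer of $m+m'$ is $\McL\!:\!2$. The subgroup $F_0=U_4(3)$ fixes $m$ and $m'$, and the other elements of $F$ exchange them. These elements induce the outer automorphism $2_3$, which acts by $-1$ on $H^2(F_0,k^*)\simeq\ZZ/4$. See \cite{Atlas,CS} for these facts.

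Since $H^i(\McL,\ZZ)$ has no $2$-part for $1\leq i\leq4$, the class $\lambda|_F$ is inflated from $F/F_0\simeq\ZZ/2$. On an involution outside $F_0$, both $\lambda$ and $\alpha_F$ are non-zero, by Section \ref{sec:facts} and Lemma \ref{lem:inv}. So it suffices to show that $\alpha_F$ is inflated too.

Let $Q$ be a Sylow $2$-subgroup of $F_0$ and let $b\in F\setminus F_0$ normalize it. Then $Q$ is also a Sylow subgroup of $\McL$, and so it is conjugate to one of $M_{22}\subset M_{24}$, with orbits of sizes $1,1,2,4,16$. Thus $\Lambda(Y)^Q$ has signature $(2,3)$. At each odd prime it has a unimodular summand of rank at least three, so it represents $-2$ there. At $2$ it contains the hyperbolic plane spanned by $m$ and $m'$, whose roots are of the form $xm+ym'$ with $x,y$ odd. By strong approximation there is a root $\delta\in\Lambda(Y)^Q$ congruent to one of these modulo $4$. Then
$$(\delta.\Lambda(Y)^Q)=\ZZ\quad\text{and}\quad(\delta.b\delta)\equiv2\ (4),$$
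the latter because $\delta-b\delta$ is divisible by two.

Let $Z_0\in\kp^+(Y)$ be general among the $Q$-invariant vectors orthogonal to $\delta$. As $(\delta.\Lambda(Y)^Q)=\ZZ$ and $\Lambda(Y)_Q$ has no roots, the only roots orthogonal to $Z_0$ are $\pm\delta$. Starting from $\tau$, lift a path of $Q$-invariant charges in $\kp_0^+(Y)$ that converges to $Z_0$. The lifted path is fixed by $Q$. Some point on it has a stable object $E$ of class $\delta$. For otherwise the support property would hold uniformly along the path \cite[Lem.\ 8.1]{Br}, and the path would converge to a point over $Z_0$, contradicting (B1). A stable spherical object is determined by its class and phase, so $Q$ fixes $E$.

By Section \ref{sec:triv}, $\alpha_F$ vanishes on $Q$ and hence on $F_0$. Let $t$ be a trivializing cochain on $F_0$. As $F_0$ is perfect, the only obstruction to $\alpha_F$ being inflated is the class of $bt-t$ in
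$$H^1(F/F_0,H^2(F_0,k^*))=H^2(F_0,k^*)/2.$$
Write $t|_Q=t_E+\eta$ with $\eta\in H^2(Q,k^*)$. Then
$$(bt-t)|_Q=(t_{bE}-t_E)+(b\eta-\eta),$$
and $2(t_{bE}-t_E)=0$ by (\ref{eq:chi}). Apply corestriction to $F_0$. The left side becomes an odd multiple of $bt-t$, and both terms on the right land in $2\cdot\ZZ/4$. So the obstruction vanishes.
\end{proof}

\subsection{}\label{sec:Sylow}
We now prove (\ref{eq:main}), and with it that i) implies ii). Restriction to Sylow subgroups is injective. So it suffices to show, for each non-trivial $p$-group $P\subset\Aut_s(\Db(X),\sigma)$ with a Conway embedding, that $\alpha_P=\pm\lambda|_P$. The signs for $p=2$ and $p=3$ then combine to a unit modulo $24$, and for $p\geq5$ both sides vanish.

Let $p$ be odd, and apply Lemma \ref{lem:odd} and Proposition \ref{prop:ext}. If $P$ lies in $\McL$ or $M_{23}$, both classes vanish by (\ref{eq:H4}). Otherwise $p=3$ and $P\subset M_{12}$. The $3$-part of $H^4(M_{12},\ZZ)$ is generated by that of $\lambda$, since $M_{12}$ has elements of cycle type $3^8$. So $\alpha_P$ is a multiple of $\lambda|_P$. If $P$ contains an element of type $3^8$, the multiple is non-zero by Lemma \ref{lem:three}. If not, $P$ has $6+18/|P|$ orbits, so $|P|\leq9$. Then $H^4(P,\ZZ)$ is detected on the subgroups of order three, and $\lambda|_P=0$.

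Let $p=2$, and go through the cases of Proposition \ref{prop:two}.

In case i), apply Proposition \ref{prop:ext} with $F=2^{10}\!:\!M_{22}$. By Lemma \ref{lem:M22}, the $2$-part of $\alpha_F$ is a multiple of that of $\lambda$. The multiple is odd by Lemma \ref{lem:inv}, applied to the sign change on a dodecad.

In case ii), use Proposition \ref{prop:ext} and Lemma \ref{lem:U43}.

In case iii), the semidihedral group acts on $N_P\simeq\wH(X,\ZZ)_P$, trivially on the discriminant group. It therefore lies in $\Aut_s(\Db(X),\sigma)$ by \cite[Prop.\ 1.4]{H}, and we may assume that it equals $P$. So $P=Q_8\!:\!\langle b\rangle$ with $b$ an involution. The cyclic subgroups of order two and four have invariant lattices of rank greater than four, and are covered by the previous cases.

On a subgroup $\ZZ/4\subset Q_8$, the given eigenvalues yield $\lambda=-c_2=2\in\ZZ/4$. Hence both $\alpha_P$ and $\lambda$ restrict to $\pm2$ in $H^4(Q_8,\ZZ)=\ZZ/8$. For one choice of sign, $\alpha_P\mp\lambda$ thus vanishes on $Q_8$ and on $\langle b\rangle$. Now $H^3(Q_8,\ZZ)=0$, and $H^2(Q_8,\ZZ)$ is a free $\FF_2[\langle b\rangle]$-module. So a class vanishing on $Q_8$ is inflated from $P/Q_8$, and such classes are detected on $\langle b\rangle$. Therefore $\alpha_P=\pm\lambda|_P$.

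\subsection{}\label{sec:conv}
Conversely, let $G\subset\Co_0$ satisfy $\rk N^G\geq4$. By \cite[Sec.\ 3.2]{H} there is an embedding $G\subset\Aut_s(\Db(X),\sigma)$ for which the given inclusion is a Conway embedding. By (\ref{eq:main}), $\alpha_G=u\lambda|_G$ for some unit $u$.

Base change along a field automorphism of $\CC$ produces a new K3 surface and a group of symplectic autoequivalences isomorphic to $G$. The group again fixes a point of the distinguished component. The automorphism is applied to the cocycle, so $\alpha_G$ gets multiplied by the cyclotomic character. This character maps onto $(\ZZ/24)^*$. Hence the restriction of every generator is realized, and Theorem \ref{thm:main} is proved.\qed

\section{Groups that act on the derived category}\label{sec:act}

By (\ref{eq:main}), a group $G\subset\Aut_s(\Db(X),\sigma)$ acts on $\Db(X)$ if and only if $\lambda|_G=0$. Together with Section \ref{sec:conv} this proves Corollary \ref{cor:act}. The condition depends only on the real representation $\wH(X,\RR)$ of $G$: it says that this representation admits a string structure.

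Section \ref{sec:Sylow} also shows that $12\,\alpha_G=0$ for all $G$. If $\lambda|_G\neq0$, then by Section \ref{sec:triv} the group $G$ fixes no simple object. In particular, it has no fixed point on any moduli space of stable objects.

\begin{ex}\label{ex:Q8}
The monomial elements fixing the eight coordinate vectors of an octad form the extraspecial group $2^{1+8}_+$. Its centre acts by $-1$ on the other sixteen coordinates. For a quaternion subgroup $Q_8$ we therefore have $N\otimes\RR\simeq\RR^8\oplus\mathbb H^4$. So $\lambda|_{Q_8}$ is four times a generator of $H^4(Q_8,\ZZ)\simeq\ZZ/8$. This class is non-zero, but it vanishes on every proper subgroup. For the corresponding group of autoequivalences, all proper subgroups act on $\Db(X)$, but $Q_8$ itself does not.
\end{ex}

\end{document}
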